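# Regular Separability in Parity VASS on Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parity automata on infinite trees that carry VASS counters along every branch. Given any number of them, we ask whether their languages have regular supersets with empty intersection. For two automata, this is regular separability. We prove that the problem is decidable and 2EXPTIME-complete. It takes pseudo-polynomial time once the numbers of automata, counters, and priorities are fixed. Decidability was previously known for the special case of two Büchi VASS on words. We characterize inseparability by a game in which one player must exhibit cycles with a common support, one for each automaton, and we reduce this game to ordinary energy games. The algorithm does not construct separators, which we show can require Ackermannian size.

## 1 Introduction

Languages $L_1,\dots,L_m$ are *regularly separable* if there are regular languages $K_i\supseteq L_i$ with empty intersection. For $m=2$, this means that some regular language contains $L_1$ and avoids $L_2$. When the $L_i$ describe the components of a system, the $K_i$ form a compositional proof: each component is checked against a finite-state abstraction, and the remaining argument concerns only the abstractions. Over finite words, such proofs establish safety, and over infinite words, liveness. Over infinite trees, which represent strategies, they establish that no controller meets a conjunction of requirements.

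For vector addition systems with states (VASS), the case of two word languages is well understood. On finite words, disjoint coverability languages are always separable [11], and separability of reachability languages is decidable [16]. Baumann, Meyer, and Zetzsche [3] took the step to infinite words. They showed that disjoint Büchi VASS languages can be inseparable and that separability is nevertheless decidable. With Keskin, they later proved it EXPSPACE-complete [2].

**Regular separability on infinite trees.** We pass from words to trees, and from two components to arbitrarily many. A *parity tree VASS* is a nondeterministic parity tree automaton with non-negative counters whose values are copied to both children. These are alternating VASS [10] with input, and their emptiness problem amounts to solving multi-dimensional energy parity games [1, 6, 9].

Our main result is that regular separability for any number of parity tree VASS is decidable and 2EXPTIME-complete. This is also the complexity of their intersection problem. To our knowledge, decidability for three or more components is new even on infinite words. Iterating the binary case does not give it, because a separator between $L_1$ and $L_2\cap L_3$ provides no individual abstractions of $L_2$ and $L_3$.

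**New phenomena and key ingredients.** Separators can be far more complicated than the decision problem suggests. They may need Ackermannian size, already on words. On trees, every regular language is the only separator of some pair of tree VASS without priorities.

We start from a symmetric witness for inseparability on words, which we call a *bouquet*. It consists of one cycle per component. All its cycles use the same set of edges, and the $i$th has a non-negative effect on the counters of component $i$. On trees, inseparability means that one player, Eve, can approach a bouquet against every finite-memory strategy of her opponent, Adam.

Two difficulties arise in solving this game. First, an unbounded counter can be better for Eve than every finite value, so large counters cannot be treated as unbounded. Second, Adam refutes bouquets with linear ranking functions. Their coefficients grow with the counter values available to Eve. In turn, the known bounds on the counter values she needs grow with his coefficients.

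We break this circle with the *cell game*. In place of a ranking function, Adam announces a cone that contains it and has small generators. He does so on several levels, and the cones on each level are fine enough to account for all his choices on the subsequent levels. The result is an ordinary energy game. It yields a doubly exponential bound on the finite counter values that Eve needs.

**Related work.** Our analysis of words uses the basic separators of [3] and, like that paper, Farkas' Lemma. Bouquets take the role of its inseparability flowers, whose non-linear condition was the main challenge in [2]. Working in one product with several groups of counters goes back to the treatment of Parikh automata [7]. Moving separators from inputs to runs is a tree version of the transduction argument of [12]. For regular input languages, the problem with many languages is known as covering [21], and separability on infinite trees is studied in [8].

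We use the bounds of Jurdziński, Lazić, and Schmitz for energy games [14] as a black box. The idea of letting the opponent announce a hierarchy of directions, and penalizing him for changing it, comes from [14] and from perfect half space games [9]. Our induction on counters follows Rackoff [22] and its adaptations to games [4, 14]. Orlikowski and Zetzsche [20] ask why separability and intersection so often have the same complexity. In our setting, the cell game links the two problems directly.

## 2 Preliminaries

We write $[d]=\{1,\dots,d\}$ and $\mathbb N_\omega=\mathbb N\cup\{\omega\}$. For a vector $c$, its restriction to $I$ is $c|_I$, and $c[I:=b]$ is obtained by setting all entries in $I$ to $b$. Minima are componentwise, and $\|\cdot\|$ is the maximum norm.

**Tree VASS.** A *tree* over a finite alphabet $\Sigma$ is a map $\{0,1\}^*\to\Sigma$. A *parity tree VASS* $\mathcal V$ of dimension $d$ has finitely many states, each with a priority in $\mathbb N$, an initial state, and a finite set $T$ of transitions. A *silent* transition $(q,u,q')$ has an effect $u\in\mathbb Z^d$, encoded in binary. A *reading* transition $(q,a,q_0,q_1)$ has a letter $a\in\Sigma$ and effect zero.

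A *run* assigns to each node a finite path of silent transitions followed by one reading transition for the node's letter. The path at the root starts in the initial state. The paths at the two children of a node start in the states $q_0$ and $q_1$ of its reading transition. Each branch of a run is thus a word in $T^\omega$.

Let $D(\mathcal V)\subseteq T^\omega$ consist of the words all of whose prefixes have non-negative effect. A run is *accepting* if every branch lies in $D(\mathcal V)$ and the highest priority it visits infinitely often is even. The accepted trees form the language $L(\mathcal V)$. We call $\mathcal V$ *plain* if all priorities are $0$.

The languages of dimension $0$ are the usual *regular* tree languages. For $R\subseteq T^\omega$, let $L_R(\mathcal V)$ be the set of trees that have a run with all branches in $R$. If $R$ is $\omega$-regular, a product with a deterministic parity automaton shows that $L_R(\mathcal V)$ is regular.

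Büchi VASS on words are a special case, in which a word language stands for the trees whose leftmost branch is in it. This preserves separability. Indeed, fixing one letter off the leftmost branch turns regular tree languages back into $\omega$-regular ones.

**Graphs and configurations.** A *graph* is a directed multigraph in which every edge $e$ has an effect $\delta(e)\in\mathbb Z^d$, with $d\geq1$, and some edges are *final*. An infinite path is *recurrent* if it takes final edges infinitely often. A *cycle* is a non-empty closed path, and its *support* is its set of edges.

A *circulation* is a non-negative rational weighting of finitely many edges with equal inflow and outflow at each vertex. We regard cycles as circulations and extend $\delta$ linearly. Every integer circulation is a sum of simple cycles. If its support is strongly connected, it is realized by a single cycle, by Euler's theorem. We often use the following fact.

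(C) If $\alpha$ is a cycle with support $\pi$ and $f$ is a circulation on $\pi$, then $k\alpha-f$ is a circulation for all large $k$.

A *configuration* is a pair $(v,c)$ of a vertex and $c\in\mathbb N_\omega^d$. Configurations with the same vertex are ordered componentwise. In the *configuration graph*, an edge $e$ from $v$ to $v'$ leads from $(v,c)$ to $(v',c+\delta(e))$ whenever this vector is non-negative. It keeps its effect and finality.

We write $(v,c)\leadsto(v',c')$ if, for every $k\in\mathbb N$, some $(v',c'')$ with $c''\ge\min(c',k)$ is reachable from $(v,c)$. By monotonicity, $\leadsto$ is transitive. In a finite graph, $\{z\mid(v,0)\leadsto z\}$ is the downward closure of the finitely many labels of the Karp–Miller tree [15].

**Arenas and energy games.** An *arena* $\mathcal G$ is a finite graph without dead ends whose vertex set $V$ is divided between Eve and Adam. Its *size* is the least $N\ge2$ that bounds the number of vertices, the number of edges, and the norms of all effects.

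The letter $\sigma$ always denotes a finite-memory strategy of Adam. Fixing it gives a finite graph $\mathcal G_\sigma$ whose vertices are pairs $(v,\mu)$ of a vertex and a memory state. We write $v_\sigma$ for $v$ paired with the initial memory.

In an *energy parity game*, the edges have priorities. Eve wins a play with *credit* $c\in\mathbb N^d$ if the counters, started at $c$, stay non-negative and the parity condition holds. In an *energy Büchi game*, the parity condition is replaced by recurrence.

**Theorem 2.1** ([6, Lemma 1]; [14, Lemma 3.1 and Corollary 3.2]; [9]). *Fix an initial vertex.*

1. *In an energy parity game, either Eve wins with some credit, or Adam has a positional strategy that wins against every credit.*
2. *If Eve wins an energy Büchi game of size $N$ and dimension $d$ with some credit, then credit $N^{\mathrm{poly}(d)}$ in each counter suffices. Whether she does is decidable in time $N^{\mathrm{poly}(d)}$.*

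**Lemma 2.2.** *If Eve does not win an energy parity game with a given credit, then Adam wins with finite memory.*

Appendix A derives item 2 from its formulation in [14] and gives the standard proof of the lemma.

## 3 Problem, Main Results, and Proof Outline

The *regular separability problem* takes parity tree VASS $\mathcal V_1,\dots,\mathcal V_m$ over one alphabet. It asks whether there are regular $K_i\supseteq L(\mathcal V_i)$ with $K_1\cap\dots\cap K_m=\emptyset$. The number $m$ is part of the input.

**Theorem 3.1.** *Regular separability for parity tree VASS is 2EXPTIME-complete. If $m$, the dimensions, and the numbers of priorities are fixed, it is in EXPTIME, and in P for unary updates. It is EXPTIME-hard in dimension four. Both lower bounds hold for two languages that are promised to be disjoint.*

For $m=2$, a *separator* is a regular language that contains the first language and avoids the second. The next result shows that we cannot obtain Theorem 3.1 by searching through small or simple separators.

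**Theorem 3.2.**

1. *Every regular tree language is the only separator of some pair of plain tree VASS.*
2. *There are separable pairs of Büchi VASS on words, of size polynomial in $n$, such that every Büchi automaton for a separator has more than $\mathrm{Ack}(n)$ states.*

On finite words, by contrast, disjoint coverability languages have separators of doubly exponential size [17]. Theorem 3.2 and the lower bounds of Theorem 3.1 are proved in Appendix B. The upper bounds take four steps.

**Step 1: Removing priorities.** As in energy games [6, 13], priorities can be traded for counters. On trees this may change the language, but it preserves separability. The proof is in Appendix B.

**Lemma 3.3.** *From a parity tree VASS $\mathcal V$, one can compute in polynomial time a plain $\mathcal V'$, with one additional counter per odd priority, such that $L(\mathcal V)$ and $L(\mathcal V')$ have the same regular supersets.*

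**Step 2: Witnesses on words.** From now on, the counters of a graph are partitioned into *blocks* $I_1,\dots,I_m$. Let $D_i$ be the set of infinite sequences of edges all of whose prefixes have non-negative effect on $I_i$. A finite graph is *refutable from $v$* if there are $\omega$-regular $R_i\supseteq D_i$ such that no recurrent path from $v$ lies in every $R_i$.

**Definition 3.4.** A *bouquet* consists of cycles $\alpha_1,\dots,\alpha_m$ with the same support, such that this support contains a final edge and $\delta(\alpha_i)|_{I_i}\ge0$ for all $i$. A configuration $z$ is *live* if $z\leadsto z'$ for some $z'$ that lies on a bouquet of the configuration graph.

If $z$ lies on a bouquet, then so does every larger configuration, by following the same edges.

**Theorem 3.5.** *A finite graph is refutable from $v$ if and only if $(v,0)$ is not live.*

We prove this in Section 4. For an example, take two singleton blocks and one vertex with loops $(1,-1)$, $(-1,1)$, and $(-1,-1)$, of which only the last is final. No cycle through the final loop is non-negative on both counters. Still, there are cycles using all three loops with effects $(0,-2)$ and $(-2,0)$, so $(\omega,\omega)$ lies on a bouquet. It follows that $(\omega,0)$ is live. No $(b,b)$ with $b\in\mathbb N$ is live, because the sum of the counters never grows and the final loop lowers it.

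**Step 3: From trees to games.** For an arena $\mathcal G$ with blocks, let
$$\mathrm{Win}=\{(v,c)\in V\times\mathbb N_\omega^d\mid (v_\sigma,c)\text{ is live in }\mathcal G_\sigma\text{ for every }\sigma\}.$$
This set is upward closed. Changing the initial memory of $\sigma$ gives another finite-memory strategy, so we also have:

(W) If $z\leadsto((v,\mu),c)$ in $\mathcal G_\sigma$ and $(v,c)\in\mathrm{Win}$, then $z$ is live.

Section 5 defines the product arena of $\mathcal V_1,\dots,\mathcal V_m$, with initial vertex $v_0$, and proves the following.

**Theorem 3.6.** *Plain tree VASS $\mathcal V_1,\dots,\mathcal V_m$ have regularly separable languages if and only if $(v_0,0)\notin\mathrm{Win}$ in their product arena.*

**Step 4: Solving the game.** The main work, done in Sections 6 and 7, is to compute $\mathrm{Win}$.

**Theorem 3.7.** *In an arena of size $N$ and dimension $d$, one can decide whether $(v,0)\in\mathrm{Win}$ in time $N^{2^{\mathrm{poly}(d)}}$.*

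After Step 1, the product arena has polynomial dimension and at most exponential size. Its dimension is constant when the parameters in Theorem 3.1 are fixed, and its size is then polynomial for unary updates. This gives all the upper bounds of Theorem 3.1.

## 4 Bouquets

The absence of a bouquet is certified by a linear function that involves only one component.

**Lemma 4.1.** *Let $\pi$ be a finite strongly connected set of edges that contains a final edge and is not the support of a bouquet. Then there is an $x\in\mathbb N^d$, supported in a single block, such that $\langle x,\delta(\gamma)\rangle\le0$ for all cycles $\gamma$ in $\pi$, with strict inequality for at least one.*

*Proof.* For some $i$, no cycle with support $\pi$ is non-negative on $I_i$. Let $A$ be the matrix whose columns are the effects on $I_i$ of the simple cycles in $\pi$. There is no rational $y\ge0$ with $A(\mathbf 1+y)\ge0$, since clearing denominators and applying Euler's theorem would give such a cycle. Farkas' Lemma [23, Corollary 7.1f] yields $x\ge0$ with $x^\top A\le0$ and $x^\top A\mathbf 1<0$. Scale $x$ to an integer vector. ∎

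We call $x$ a *local ranking* of $\pi$, and $\langle x,\delta(w)\rangle$ the *$x$-effect* of a sequence $w$. By (C), every cycle with support $\pi$ has $x$-effect at most $-1$. We now prove the two directions of Theorem 3.5.

**Without bouquets, there is a refutation.** Suppose $(v,0)$ is not live. Let $k$ bound the finite entries in the Karp–Miller tree from $(v,0)$. The set $\{z\mid(v,0)\leadsto z\}$ is closed under taking edges and under replacing entries above $k$ by $\omega$.

Let $\mathcal A$ be the finite graph obtained by exploring from $(v,0)$ and making this replacement after every step. All its vertices lie in the set above. No new $\omega$ can appear along a cycle of $\mathcal A$, so its cycles are cycles of the configuration graph. Hence $\mathcal A$ has no bouquet.

Choose a local ranking for every strongly connected set of edges of $\mathcal A$ that contains a final edge. Let $X_i$ be the set of chosen rankings supported in $I_i$. Let $h$ bound the $x$-effect of all simple paths in $\mathcal A$, for all chosen $x$. We use the basic separators of [3], stated for sequences of edges.

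- $P_j$ contains the sequences along which counter $j$, started at $0$, becomes negative before it has exceeded $k$.
- $S_x$ contains the sequences with a suffix in which every infix has $x$-effect at most $h$ and the $x$-effects of the prefixes tend to $-\infty$.

Both are $\omega$-regular. For $S_x$, an automaton guesses the suffix, stores the distance of the $x$-effect from its running minimum, and checks that this minimum drops infinitely often.

Let $R_i$ be the complement of $\bigcup_{j\in I_i}P_j\cup\bigcup_{x\in X_i}S_x$. Then $R_i\supseteq D_i$. A recurrent path from $v$ that lies in no $P_j$ lifts to $\mathcal A$. The edges it takes infinitely often there form a strongly connected set $\pi$ with a final edge. Let $x$ be the ranking chosen for $\pi$.

Once the path stays in $\pi$, each infix decomposes into a simple path and cycles, and so has $x$-effect at most $h$. Moreover, some suffix is a concatenation of cycles with support $\pi$. Thus the path lies in $S_x$ and misses some $R_i$.

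**Bouquets prevent refutations.** Suppose $(v,0)\leadsto(q,c)$, and let $\alpha_1,\dots,\alpha_m$ be a bouquet at $(q,c)$ with support $\pi$. Take any $\omega$-regular $R_i\supseteq D_i$. Fix a morphism $\eta$ into a finite monoid such that membership of $uw^\omega$ in each $R_i$ depends only on $\eta(u)$ and $\eta(w)$. Choose $n\ge1$ such that all $n$th powers in the monoid are idempotent.

Let $\gamma_1,\dots,\gamma_r$ be the simple cycles in $\pi$, and write $\alpha_1=\sum_ja_j\gamma_j$ as a circulation, with $a_j\in\mathbb N$. For a vector $y$ of positive integers, obtain $\alpha[y]$ from $\alpha_1$ by inserting each $\gamma_j^{ny_j}$ at a fixed visit to the first vertex of $\gamma_j$. The image $\eta(\alpha[y])$ does not depend on $y$. Put $w[y]=\alpha[\mathbf 1]^{n-1}\alpha[y]$. Its effect is
$$\delta(w[y])=n\sum_j(a_j+n-1+y_j)\,\delta(\gamma_j).$$

By (C), a positive multiple of $\alpha_i$ equals $\sum_jb_j\gamma_j$ with integers $b_j\ge a_j+n$. Choosing $y_j=b_j-a_j-n+1$ gives a cycle $w_i=w[y]$ at $(q,c)$ whose effect is a positive multiple of $\delta(\alpha_i)$.

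Now take $k$ so large that every $w_i$ can be executed from $\min(c,k)$. Let $u$ lead from $(v,0)$ to a configuration at least $(q,\min(c,k))$. Since $w_i$ is non-negative on $I_i$, we have $uw_i^\omega\in D_i\subseteq R_i$. As $\eta(w_i)=\eta(w[\mathbf 1])$, the recurrent path $u\,w[\mathbf 1]^\omega$ lies in every $R_i$. This proves Theorem 3.5. ∎

## 5 From Trees to Games

In the *product arena* $\mathcal G$ of $\mathcal V_1,\dots,\mathcal V_m$, block $I_i$ holds the counters of $\mathcal V_i$. We add an unused counter if there are none. Eve owns the tuples of states, and $v_0$ is the tuple of initial states. She has three kinds of moves.

- She takes a silent transition in one component.
- She chooses one reading transition per component, all for the same letter. Adam then chooses a child, and the play continues from the corresponding tuple of states.
- She gives up by moving to a sink with a loop of effect zero.

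The final edges are those that choose reading transitions. Let $p_i$ project sequences of edges to sequences of transitions of $\mathcal V_i$. A recurrent play lies in $D_i$ if and only if its projection lies in $D(\mathcal V_i)$.

Runs of all $\mathcal V_i$ on a common tree give Eve a strategy: at each node she plays their silent transitions, one component after another, and then their reading transitions. All resulting plays are recurrent and project to branches of the runs. Conversely, a strategy of Eve all of whose plays are recurrent defines a tree and runs on it, whose branches are the projections of these plays.

**Lemma 5.1.** *If $\mathcal V$ is plain and $K\supseteq L(\mathcal V)$ is regular, then $L_R(\mathcal V)\subseteq K$ for some $\omega$-regular $R\supseteq D(\mathcal V)$.*

*Proof.* Let $\mathcal B$ be a parity tree automaton without silent transitions for the complement of $K$. In the product arena of $\mathcal V$ and $\mathcal B$, give each final edge the priority of the current state of $\mathcal B$ plus two. Give all other edges priority one.

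Eve does not win this energy parity game with credit $0$, since that would yield a tree in $L(\mathcal V)\setminus K$. By Lemma 2.2, Adam has a winning $\sigma$. The set $\Pi$ of plays that are consistent with $\sigma$ and satisfy the parity condition is $\omega$-regular. Let $R$ be the complement of its projection to $\mathcal V$.

Every play in $\Pi$ makes a counter negative, so $R\supseteq D(\mathcal V)$. A tree in $L_R(\mathcal V)\cap L(\mathcal B)$ would give Eve a strategy whose play against $\sigma$ lies in $\Pi$ and projects into $R$. This is impossible. ∎

*Proof of Theorem 3.6.* By Theorem 3.5, we must show that the languages are separable if and only if some $\mathcal G_\sigma$ is refutable from $(v_0)_\sigma$.

Suppose they are separable. Lemma 5.1 gives $\omega$-regular $R_i'\supseteq D(\mathcal V_i)$ with $\bigcap_iL_{R_i'}(\mathcal V_i)=\emptyset$. Hence Eve cannot enforce that the play is recurrent and that its $i$th projection is in $R_i'$ for all $i$. This objective is $\omega$-regular, so Adam prevents it with some finite-memory $\sigma$ [5]. Let $R_i$ contain the sequences of edges of $\mathcal G_\sigma$ whose $i$th projection is finite or lies in $R_i'$. These languages refute $\mathcal G_\sigma$.

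Conversely, let $R_1,\dots,R_m$ refute $\mathcal G_\sigma$, and let $\Pi$ be the set of its recurrent paths from $(v_0)_\sigma$. Define $R_i'$ as the complement of $p_i(\Pi\setminus R_i)$. It is $\omega$-regular and contains $D(\mathcal V_i)$. Thus $L_{R_i'}(\mathcal V_i)$ is a regular superset of $L(\mathcal V_i)$. A tree in all these supersets would give Eve a strategy whose play against $\sigma$ lies in $\Pi$ and projects into every $R_i'$. That play would lie in every $R_i$, a contradiction. ∎

## 6 The Cell Game

Fix an arena $\mathcal G$ of size $N$ and dimension $d$, a vertex $v$, and a set $\Lambda\subseteq[d]$. The counters in $\Lambda$ will have large finite values, and all others the value $\omega$. A *$\Lambda$-pattern* in a graph is one of the following:

- a *gain*, that is, a cycle whose effect on $\Lambda$ is non-negative and non-zero;
- a bouquet all of whose cycles have effect zero on $\Lambda$.

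Patterns refer to the graph itself, without counter values. We show that if Eve can always find a pattern, then she can do so with a moderate credit that does not depend on Adam's strategy.

**Proposition 6.1.** *One can construct in time $N^{2^{\mathrm{poly}(d)}}$ an energy Büchi game $\mathcal H$, of size $N^{2^{\mathrm{poly}(d)}}$ and dimension at most $d+d^2$, with the following properties.*

*(a) If for every $\sigma$ a $\Lambda$-pattern is reachable from $v_\sigma$ in $\mathcal G_\sigma$, then Eve wins $\mathcal H$ with some credit.*

*(b) Suppose Eve wins $\mathcal H$ with credit $b$ in each counter. Let $c$ be $b$ on $\Lambda$ and $\omega$ elsewhere. Then for every $\sigma$, the part of the configuration graph of $\mathcal G_\sigma$ reachable from $(v_\sigma,c)$ is infinite or contains a bouquet.*

For $\Lambda=\emptyset$, the conclusion of (b) coincides with the hypothesis of (a). Together with Theorem 2.1, this gives the form in which we use the proposition.

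**Corollary 6.2.** *The hypothesis of (a) implies the conclusion of (b) for a number $b\le N^{2^{\mathrm{poly}(d)}}$ that depends only on $N$ and $d$. For $\Lambda=\emptyset$, the hypothesis of (a) is decidable in time $N^{2^{\mathrm{poly}(d)}}$.*

**Cells.** For $M\ge1$, an *$M$-cell* is a possibly empty set $C\subseteq\{0,\dots,(dM)^d\}^d$ of at most $d$ vectors, all supported in the same block, with the following property. For every $g\in\mathbb Z^d$ with $\|g\|\le M$, the numbers $\langle y,g\rangle$ for $y\in C$ are all non-negative or all non-positive.

**Lemma 6.3.** *Every $x\in\mathbb N^d$ supported in one block equals $\sum_{y\in C}\lambda_yy$ for some $M$-cell $C$ and rationals $\lambda_y>0$.*

*Proof.* Consider the cone of all $y$ with $\langle y,g\rangle\ge0$ for every $g\in\mathbb Z^d$ such that $\|g\|\le M$ and $\langle x,g\rangle\ge0$. It contains $x$. Taking unit vectors and their negatives for $g$ shows that its elements are non-negative and vanish wherever $x$ does. The cone is therefore generated by its extreme rays.

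By Cramer's rule, each extreme ray contains a non-zero integer vector of norm at most $(dM)^d$. By Carathéodory's theorem, $x$ is a positive combination of at most $d$ of these. They form an $M$-cell, because for each $g$, either $g$ or $-g$ is among the constraints. ∎

We call such a $C$ a *cell for $x$*. The norm of $x$ plays no role in the lemma.

**Lemma 6.4.** *Let $\pi$ be a finite set of edges on at most $n$ vertices, with effects of norm at most $N$. Let $Z$ be the cone of those effects of circulations on $\pi$ that vanish on $\Lambda$. Then $Z$ is generated by vectors of norm at most $(2dnN)^{d+1}$, each of which is the effect of an integer circulation on $\pi$.*

*Proof.* Let $\gamma_1,\dots,\gamma_r$ be the simple cycles in $\pi$. Their effects have norm at most $nN$. The cone $Z$ is the image of $\{z\ge0\mid\sum_jz_j\delta(\gamma_j)|_\Lambda=0\}$. Each extreme ray of the latter has at most $d+1$ non-zero coordinates. By Cramer's rule, it is generated by an integer vector of norm at most $d!\,(nN)^d$. The image of this vector has norm at most $(d+1)!\,(nN)^{d+1}\le(2dnN)^{d+1}$. ∎

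**The game.** Put $n_d=N$. For $\ell=d,\dots,1$, define
$$M_\ell=(2dn_\ell N)^{d+1},\qquad \mathcal C_\ell=\text{the set of }M_\ell\text{-cells},\qquad n_{\ell-1}=n_\ell\,|\mathcal C_\ell|.$$
Thus $n_\ell$ bounds the cardinality of $V\times\mathcal C_{\ell+1}\times\dots\times\mathcal C_d$. Since $n_{\ell-1}\le n_\ell^{\mathrm{poly}(d)}$, all these numbers are at most $N^{2^{\mathrm{poly}(d)}}$.

A vertex of $\mathcal H$ stores a vertex $u$ of $\mathcal G$, cells $C_\ell\in\mathcal C_\ell$ for $\ell\in[d]$, and the current step of a round. Initially $u=v$ and all cells are empty.

The counters of $\mathcal H$ are arranged in *levels*. Level $0$ consists of $\Lambda$, and all its counters are *in use*. Each level $\ell\in[d]$ has $d$ counters, of which one is in use for each $y\in C_\ell$, in a fixed order. When Eve *refills from level $\ell$*, she may repeat a loop that increments all counters of levels $\ell$ and higher. A round has three steps.

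1. Adam may *switch at a level $\ell\in[d]$*, replacing $C_\ell,\dots,C_d$ by cells of his choice. If he does, Eve refills from level $\ell$.
2. Eve may *pay at a level $\ell\in\{0,\dots,d\}$*, decrementing one counter in use at that level. If she does, she refills from level $\ell+1$.
3. The owner of $u$ takes an edge $e$ of $\mathcal G$. Level $0$ changes by $\delta(e)|_\Lambda$, and the counter for $y\in C_\ell$ changes by $\langle y,\delta(e)\rangle$.

The final edges of $\mathcal H$ are the switches, the payments, and the final edges of $\mathcal G$. In particular, Eve loses if she refills forever. The claimed bounds on size, dimension, and construction time hold, with cells found by exhaustive search.

**Proof of Proposition 6.1(a).** Suppose Eve wins with no credit. By Theorem 2.1, Adam has a positional strategy $\tau$ that wins against every credit. His choices in steps 1 and 3 depend only on $u$ and the cells. So $\tau$ defines a strategy $\sigma$ in $\mathcal G$ whose memory is the tuple of cells at the start of a round.

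Each edge of $\mathcal G_\sigma$ represents a round. Its *level* is the level at which Adam switches in that round, or $d+1$ if he does not switch.

By assumption, $\mathcal G_\sigma$ has a reachable $\Lambda$-pattern. We turn it into a reachable cycle of $\mathcal H$ that is consistent with $\tau$, contains a final edge, and has non-negative effect. With enough credit, Eve then defeats $\tau$ by repeating this cycle, which is a contradiction.

If the pattern is a gain, Eve follows it and pays once at level $0$, on a counter that the gain increases. The ensuing refill covers the losses on all other levels.

Otherwise, it is a bouquet $\alpha_1,\dots,\alpha_m$ with support $\pi$. Let $r$ be the least level of an edge in $\pi$. The cells $C_1,\dots,C_{r-1}$ are then constant on $\pi$. Let $Z$ be the cone of Lemma 6.4. It contains every $\delta(\alpha_i)$.

*Case 1: every vector in $C_1,\dots,C_{r-1}$ is orthogonal to $Z$.* Eve follows $\alpha_1$. It contains a final edge and has effect zero on all levels below $r$. If $r\le d$, it also contains a switch at level $r$, where she refills the remaining levels.

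*Case 2: there is a least $\ell<r$ such that some $y_0\in C_\ell$ is not orthogonal to $Z$.* We claim that there is a cycle $\beta$ with support $\pi$ and $\delta(\beta)\in Z$ such that
$$\langle y,\delta(\beta)\rangle\ge0\quad\text{for all }y\in C_\ell,\quad\text{strictly for at least one.}$$
The vectors of $C_\ell$ are non-negative and supported in one block $I_i$. So $\alpha_i$ satisfies the weak inequalities. If one of them is strict, take $\beta=\alpha_i$.

Otherwise, $\delta(\alpha_i)$ is orthogonal to $C_\ell$. Choose a circulation $f$ on $\pi$ with $\delta(f)\in Z$ and $\langle y_0,\delta(f)\rangle\ne0$. We may assume this number is positive, since by (C) we can replace $f$ with $k\alpha_i-f$.

As $C_1,\dots,C_\ell$ are constant on $\pi$, this set of edges has at most $n_\ell$ vertices. By Lemma 6.4, there is an integer circulation $f'$ on $\pi$ with
$$\delta(f')\in Z,\qquad\|\delta(f')\|\le M_\ell,\qquad\langle y_0,\delta(f')\rangle>0.$$
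Because $C_\ell$ is an $M_\ell$-cell, $\langle y,\delta(f')\rangle\ge0$ holds for all $y\in C_\ell$. A cycle realizing $\alpha_i+f'$ proves the claim.

Eve follows $\beta$ and pays once at level $\ell$, on a counter that $\beta$ increases. The levels below $\ell$ have effect zero by the choice of $\ell$, and she refills those above $\ell$. ∎

**Proof of Proposition 6.1(b).** Suppose that for some $\sigma$, the reachable part $\mathcal P$ of the configuration graph is finite and has no bouquet. We construct a strategy with which Adam wins $\mathcal H$ against credit $b$. It follows a nested decomposition of $\mathcal P$ in the style of [18].

For a strongly connected set $\pi$ of edges of $\mathcal P$ that contains a final edge, fix a local ranking $x(\pi)$. If $\pi$ is empty or has no final edge, put $x(\pi)=0$. An edge is *tight in $\pi$* if it lies on a cycle in $\pi$ with $x(\pi)$-effect zero. We need two facts.

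(T1) Every cycle of tight edges has $x(\pi)$-effect zero.

(T2) Along an infinite path in $\pi$, the $x(\pi)$-effect is bounded from above. It tends to $-\infty$ if the path takes non-tight edges infinitely often.

For (T1), the cycle is contained, as a circulation, in a sum of cycles of $x(\pi)$-effect zero. Both the cycle and the remainder have non-positive $x(\pi)$-effect, so both have $x(\pi)$-effect zero. For (T2), decompose each prefix into a simple path and simple cycles. Every cycle with a non-tight edge contributes at most $-1$.

For a vertex $p$ of $\mathcal P$, let $\pi_1(p)$ be the set of edges on cycles through $p$. Let $\pi_{\ell+1}(p)$ be the set of edges on those cycles through $p$ that use only edges tight in $\pi_\ell(p)$. If $\pi_\ell(p)$ has a final edge, then by (T1) the cycle effects of $\pi_{\ell+1}(p)$ span a strictly smaller subspace of $\mathbb Q^d$ than those of $\pi_\ell(p)$. This can happen at most $d$ times. Since the sets are nested, $\pi_{d+1}(p)$ has no final edge.

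Adam plays as follows. He tracks the vertex $p$ of $\mathcal P$ reached by the moves in $\mathcal G$, and follows $\sigma$ in step 3. In step 1, he makes each $C_\ell$ equal to a fixed $M_\ell$-cell for $x(\pi_\ell(p))$. He switches only when necessary, at the least level that needs to change.

Suppose Eve wins a play against this strategy. Then she completes infinitely many rounds. The counters at level $0$ are those of $p$ minus her payments. They stay non-negative, so the play does trace a path in $\mathcal P$. We prove the following for $\ell=1,\dots,d+1$.

> From some round on, $\pi_\ell(p)$ is a fixed set $\pi_\ell$ that contains all edges taken, and Eve makes no payment at a level below $\ell$.

For $\ell=1$, the path eventually stays in one strongly connected component. Since $\mathcal P$ is finite, the values of $p$ on $\Lambda$ are bounded, so Eve can afford only finitely many payments at level $0$.

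Assume the statement holds up to some $\ell\le d$. Then eventually $C_1,\dots,C_\ell$ are constant, and level $\ell$ is never refilled again. Write $x(\pi_\ell)=\sum_{y\in C_\ell}\lambda_yy$ with $\lambda_y>0$. Consider the sum of the counters in use at level $\ell$, weighted by the $\lambda_y$.

This sum stays non-negative. In step 3 it changes by the $x(\pi_\ell)$-effect of the edge taken, and each payment at level $\ell$ lowers it by some $\lambda_y$. By (T2), there are only finitely many such payments and finitely many non-tight edges. The path therefore ends up in one strongly connected component of the tight edges. This is the statement for $\ell+1$.

For $\ell=d+1$, we find that eventually there are no switches, no payments, and no final edges of $\mathcal G$. So the play is not recurrent, a contradiction. ∎

## 7 Deciding Regular Separability

We prove Theorem 3.7 by bounding the finite entries of the minimal elements of $\mathrm{Win}$ and then computing a greatest fixed point.

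Consider a partition $[d]=\Omega\uplus\Lambda\uplus\Gamma$. The counters in $\Omega$ are $\omega$, those in $\Lambda$ are large, and those in $\Gamma$ will be stored in the vertex. Call $b\in\mathbb N$ *sufficient for $(\Omega,\Lambda)$* if $(v,c)\in\mathrm{Win}$ implies $(v,c[\Lambda:=b])\in\mathrm{Win}$ whenever $c$ is $\omega$ exactly on $\Omega$. Larger numbers are then sufficient too. Let $U_{\Omega,\Lambda}$ be the set of all $(v,c|_\Gamma)$ such that $(v,c)\in\mathrm{Win}$ and $c$ is $\omega$ exactly on $\Omega$.

**Storing small counters.** For $U\subseteq V\times\mathbb N^\Gamma$ and $b\in\mathbb N$, the arena $\mathcal G[U,b]$ has vertices $V\times\{0,\dots,b\}^\Gamma$, owned as in $\mathcal G$, and two sinks $\top$ and $\bot$. Each sink has a loop of effect zero, which is final only at $\top$.

An edge $e$ from $u$ to $u'$ yields an edge from $(u,s)$ with the same effect and finality. With $s'=s+\delta(e)|_\Gamma$, its target is

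- $\bot$, if $(u',s')\notin U$;
- $\top$, if $(u',s')\in U$ and some entry of $s'$ exceeds $b$;
- $(u',s')$, otherwise.

This arena has size at most $(N+2)(b+1)^d$. Every strategy in $\mathcal G$ induces one in $\mathcal G[U,b]$.

**Lemma 7.1.** *Let $U=U_{\Omega,\Lambda}$ and $(v,s)\in U$ with $\|s\|\le b$. For every $\sigma$ in $\mathcal G[U,b]$, a $\Lambda$-pattern is reachable from $(v,s)_\sigma$.*

*Proof.* Choose $(v,c)\in\mathrm{Win}$ witnessing $(v,s)\in U$, and suppose no pattern is reachable. Then $\top$ is not reachable, since its loop gives a pattern.

Let $\mathcal P$ be the graph of configurations reachable from $((v,s)_\sigma,c)$ without entering $\bot$. It is finite. Otherwise, König's and Dickson's lemmas give a path from one of its configurations to a strictly larger one. The two agree on $\Omega$ and $\Gamma$, so this path is a gain. Also, $\mathcal P$ has no bouquet, since a bouquet would project to a $\Lambda$-pattern.

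Consider a move from $\mathcal P$ to $\bot$ that keeps all counters non-negative. Performed in $\mathcal G$, it leads to a configuration outside $\mathrm{Win}$, by the definition of $U$. There are finitely many such *exits*. For each of them, fix a finite-memory strategy under which it is not live.

Define $\sigma'$ in $\mathcal G$ as follows. Adam follows $\sigma$ and remembers the current vertex of $\mathcal P$. At an exit, he changes permanently to the strategy fixed for it. If a counter becomes negative before that, he continues with any positional strategy. This uses finite memory.

Since $(v,c)\in\mathrm{Win}$, we have $(v_{\sigma'},c)\leadsto z$ for some $z$ on a bouquet. Consider the paths that witness this relation for $k=1,2,\dots$ If infinitely many of them take the same exit, that exit is live, a contradiction. Otherwise, infinitely many end in the same vertex $p$ of $\mathcal P$. Then $p\ge z$, so $p$ lies on a bouquet. Exits are permanent, so this bouquet is contained in $\mathcal P$, again a contradiction. ∎

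**Lemma 7.2.** *Suppose $b$ is sufficient for $(\Omega,\Lambda\cup\{j\})$ for all $j\in\Gamma$, and for $(\Omega\cup\{j\},\Lambda\setminus\{j\})$ for all $j\in\Lambda$. Then some number at most $(N(b+2))^{2^{\mathrm{poly}(d)}}$ is sufficient for $(\Omega,\Lambda)$.*

*Proof.* Let $U=U_{\Omega,\Lambda}$. Call a configuration $(u,c')$ *safe* if $c'$ is $\omega$ on $\Omega$, at least $b$ on $\Lambda$, and $(u,c'|_\Gamma)\in U$. We first show that a safe configuration is in $\mathrm{Win}$ in each of two cases:

(i) $c'(j)>b$ for some $j\in\Gamma$;

(ii) $c'(j)=\omega$ for some $j\in\Lambda$.

Take $(u,c^*)\in\mathrm{Win}$ witnessing $(u,c'|_\Gamma)\in U$. In case (i), we stay in $\mathrm{Win}$ when we set the entries in $\Lambda\cup\{j\}$ to $b$. In case (ii), we stay in $\mathrm{Win}$ when we first raise entry $j$ to $\omega$ and then set the entries in $\Lambda\setminus\{j\}$ to $b$. Either way, the result is at most $c'$.

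Let $b'$ be the credit that Corollary 6.2 provides for $\mathcal G[U,b]$. We show that $b+b'$ is sufficient. Let $(v,c)\in\mathrm{Win}$ be $\omega$ exactly on $\Omega$, and put $s=c|_\Gamma$ and $\hat c=c[\Lambda:=b+b']$. If $\|s\|>b$, then (i) applies to $(v,\hat c)$.

Otherwise, take any $\sigma$ in $\mathcal G$ and use it in $\mathcal G[U,b]$. Let $\mathcal P$ be the configuration graph reachable from $(v,s)_\sigma$ with $b'$ on $\Lambda$ and $\omega$ elsewhere. By Lemma 7.1 and Corollary 6.2, it is infinite or contains a bouquet.

Add $b$ to the counters in $\Lambda$, and read the counters in $\Gamma$ from the vertex. This maps the part of $\mathcal P$ outside the sinks to safe configurations reachable from $(v_\sigma,\hat c)$ in $\mathcal G_\sigma$.

If $\mathcal P$ reaches $\top$, the corresponding move in $\mathcal G_\sigma$ reaches a safe configuration satisfying (i). Then $(v_\sigma,\hat c)$ is live by (W).

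If it does not, then already the part of $\mathcal P$ outside the sinks is infinite or contains a bouquet, because the loop at $\bot$ is non-final and has effect zero. A bouquet there maps to a bouquet reachable from $(v_\sigma,\hat c)$. If that part is infinite, some counter in $\Lambda$ is unbounded at a fixed vertex. Then $(v_\sigma,\hat c)\leadsto z$ for a safe $z$ satisfying (ii), and (W) applies again. Hence $(v,\hat c)\in\mathrm{Win}$. ∎

**Proposition 7.3.** *There is a $B\le N^{2^{\mathrm{poly}(d)}}$, computable from $N$ and $d$, such that lowering all finite entries above $B$ to $B$ preserves membership in $\mathrm{Win}$.*

*Proof.* Zero is sufficient whenever $\Lambda=\emptyset$. Both kinds of pairs in the hypothesis of Lemma 7.2 increase $2|\Omega|+|\Lambda|$ by one, and this quantity is at most $2d$. So $2d$ rounds of applying the lemma give a number $B\le N^{2^{\mathrm{poly}(d)}}$ that is sufficient for all pairs. Now let $\Lambda$ be the set of finite entries above $B$. ∎

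**The decision procedure.** From here on, $\Lambda=\emptyset$ and $\Gamma=[d]\setminus\Omega$. We identify $s\in\mathbb N^\Gamma$ with its extension by $\omega$ on $\Omega$. For decreasing $|\Omega|$, we compute
$$W_\Omega=\mathrm{Win}\cap\bigl(V\times\{0,\dots,B\}^\Gamma\bigr).$$

For $X\subseteq V\times\{0,\dots,B\}^\Gamma$, let
$$\hat X=\{(v,s)\in V\times\mathbb N^\Gamma\mid(v,\min(s,B))\in X\}.$$
Say that $X$ *justifies* $(v,s)$ if, for every $\sigma$ in $\mathcal G[\hat X,B]$, a bouquet is reachable from $(v,s)_\sigma$. By Corollary 6.2, this can be tested in time $N^{2^{\mathrm{poly}(d)}}$.

The algorithm starts from
$$X_0=\{(v,s)\in V\times\{0,\dots,B\}^\Gamma\mid(v,s[\{j\}:=\omega])\in W_{\Omega\cup\{j\}}\text{ for all }j\in\Gamma\}.$$
It repeatedly deletes elements that the current set does not justify. Let $X$ be the final set.

**Lemma 7.4.** $X=W_\Omega$.

*Proof.* Upward closure gives $W_\Omega\subseteq X_0$. By Proposition 7.3, $\hat W_\Omega=U_{\Omega,\emptyset}$. So $W_\Omega$ justifies all its elements, by Lemma 7.1. Every superset does too, because enlarging the set only redirects edges that led to $\bot$. Thus no element of $W_\Omega$ is ever deleted.

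For the converse, fix $\sigma$ in $\mathcal G$. Let $Y$ be the finite set of configurations $((v,\mu),s)$ of $\mathcal G_\sigma$ that are not live and have $(v,s)\in X$. We show that $Y$ is empty.

Take $z=((v,\mu),s)\in Y$, and use $\sigma$ with initial memory $\mu$ in $\mathcal G[\hat X,B]$. A bouquet is reachable, since $X$ justifies $(v,s)$. A bouquet outside the sinks would make $z$ live, so $\top$ is reachable. Hence $z$ reaches some $((v',\mu'),s')$ with $\|s'\|>B$ and $(v',\min(s',B))\in X$.

Put $z'=((v',\mu'),\min(s',B))$. Then $z'$ is not live, because $z\leadsto z'$. So every element of $Y$ reaches a configuration strictly above some element of $Y$.

If $Y$ is non-empty, finiteness and monotonicity give a $z\in Y$ that reaches a configuration strictly above $z$ itself. Repeating this path shows that $z\leadsto z''$, where $z''$ is $z$ with some entry $j\in\Gamma$ raised to $\omega$. Since $X\subseteq X_0$, property (W) makes $z$ live, a contradiction. ∎

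The algorithm treats $2^d$ sets $\Omega$ and performs at most $(N(B+1)^d)^2$ tests for each. It finally checks whether $(v,0)\in W_\emptyset$. This proves Theorem 3.7, and with it the upper bounds of Theorem 3.1.

**Remaining questions.** For three or more Büchi VASS on words, the complexity lies between EXPSPACE [2] and our 2EXPTIME bound, and we have not determined it. By Theorem 3.2, separators on trees can need arbitrarily many priorities. It is therefore natural to ask whether separability by a fixed index, or by weak monadic second-order logic, is decidable.

## A Proof Details for Energy Games

**Theorem 2.1(2).** The results of [14] concern *bounding games*, in which Eve must keep the accumulated effect bounded in absolute value. They state that these games are solvable in time $N^{O(d^4)}$, and that if Eve wins, she can ensure the bound $(4N^2)^{2(d+2)^3}$.

Energy Büchi games reduce to bounding games along the lines of [9]. Add a counter that every original edge decrements, and let Eve raise it by a loop after each final edge. After every edge, also let her lower the original counters by loops.

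If she keeps all effects bounded, she leaves every loop and takes final edges infinitely often. The bound is then a sufficient credit. Conversely, if she wins the energy game, she wins with finite memory [6, Lemma 1]. Every reachable cycle under such a strategy is non-negative and contains a final edge. She can therefore keep all effects bounded by discarding surplus and restoring the additional counter after final edges.

**Proof of Lemma 2.2.** By Dickson's lemma, some $b$ bounds the entries of all minimal winning credits, at all vertices. For $\Lambda\subseteq[d]$, call a vertex together with values for the counters outside $\Lambda$ *lost* if Eve wins from it for no choice of values on $\Lambda$. By the choice of $b$, a lost position stays lost when a counter with value above $b$ is moved into $\Lambda$.

We show by downward induction on $|\Lambda|$ that from a lost position, one finite-memory strategy wins against all values on $\Lambda$. The case $\Lambda=\emptyset$ is the lemma. If a value outside $\Lambda$ exceeds $b$, the induction hypothesis applies at once.

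Otherwise, store the counters outside $\Lambda$ in the vertex while they lie in $\{0,\dots,b\}$. Eve loses if one becomes negative. If none does and one exceeds $b$, the play moves to a sink, which is winning for her exactly when the position reached is not lost.

Eve wins this auxiliary game with no credit. If she did, $b$ additional units on each counter of $\Lambda$ would let her win the original game. By Theorem 2.1(1), Adam has a positional strategy that wins against all credits. In particular, it avoids Eve's winning sink. He follows it until a stored counter exceeds $b$, which can happen at only finitely many lost positions. There he continues by the induction hypothesis. ∎

## B Proof Details for the Outline

**Proof of Lemma 3.3.** Add a counter $c_p$ for each odd priority $p$. At the start, $\mathcal V'$ may raise all these counters by a silent loop. Before simulating a transition from a state of priority $r$, it decrements $c_r$ if $r$ is odd, and it may raise all $c_p$ with $p<r$ by a silent loop. If the highest priority seen infinitely often on a branch is odd, its counter runs out. Hence $L(\mathcal V')\subseteq L(\mathcal V)$.

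It remains to show that if $L(\mathcal V)$ meets the language of a parity tree automaton $\mathcal B$, then so does $L(\mathcal V')$. Take accepting runs of $\mathcal V$ and $\mathcal B$ on one tree. Every branch contains a node $x$ and a later node $y$ with the following properties.

- Each run enters $x$ and $y$ in the same state.
- The counters at $y$ are at least those at $x$.
- In each run, the highest priority from $x$ up to, but excluding, $y$ is even.

To find them, choose infinitely many nodes on the branch such that, in both runs, the highest priority between consecutive ones is the highest recurring priority. Then apply Dickson's lemma.

Cut each branch at the first such $y$, and redirect the edge into $y$ to $x$. By König's lemma, the result is a finite graph. Let $n$ be the total number of transitions of $\mathcal V$ at its nodes. Every cycle in this graph is a union of segments from some $x$ to its $y$, so its highest priority is even in both runs. The counters stay non-negative by monotonicity. Unfolding the graph therefore gives a tree accepted by both $\mathcal V$ and $\mathcal B$.

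On any branch of this run of $\mathcal V$, an odd priority occurs at most $n$ times without a higher one in between. Otherwise there would be a cycle with odd highest priority. So $\mathcal V'$ accepts the tree by taking each of its new loops $n$ times. ∎

**Proof of Theorem 3.2.** For item 1, apply Lemma 3.3 to parity automata for a regular language $K$ and for its complement. A regular language separates the two resulting languages exactly when it contains $K$ and its complement contains the complement of $K$.

For item 2, there are VASS of size polynomial in $n$ with finite reachability sets, in which the largest value $A$ of some counter is at least $\mathrm{Ack}(n)$ [19]. Consider words $a^kw$, where $w\in\{b,\bar b,\#\}^\omega$ contains infinitely many $\#$. Write $\varphi(u)=|u|_b-|u|_{\bar b}$, and define
$$L_1=\{a^kw\mid k\le A,\text{ and }\varphi(u)\ge0\text{ for all prefixes }u\text{ of }w\},$$
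$$L_2=\{a^kw\mid\varphi(u)+|u|_\#\le k\text{ for all prefixes }u\text{ of }w\}.$$
A Büchi VASS for $L_1$ runs the VASS of [19] silently and then spends the distinguished counter on letters $a$. The language $L_2$ needs a single counter.

Let $R$ contain the words $a^kw$ with $k\le A$ in which $\varphi$ does not become negative before it has exceeded $A$. This language is $\omega$-regular and contains $L_1$. In a word of $L_2$ with $k\le A$, the value of $\varphi$ never exceeds $A$ and eventually becomes negative. So $R$ is a separator.

Now let a Büchi automaton with at most $A$ states accept all of $L_1$. It accepts $a^A(b^A\bar b^A\#)^\omega$, and its run repeats a state within each factor $\bar b^A$. Repeating these loops once more shows that it accepts a word
$$a^A\,b^A\bar b^{A+r_1}\#\;b^A\bar b^{A+r_2}\#\cdots$$
with all $r_j\ge1$. This word lies in $L_2$. ∎

**The lower bounds of Theorem 3.1.** Energy games with given credit and no acceptance condition are 2EXPTIME-hard, and EXPTIME-hard in dimension four [10]; see also [9]. We may assume that each vertex of Adam has two outgoing edges, both of effect zero.

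We encode such a game as a plain tree VASS over one letter $a$. Adam's vertices become reading transitions. Each edge of Eve becomes a silent transition followed by a reading transition that sends its target to both children. An initial silent transition loads the credit. The resulting language $L$ is non-empty exactly when Eve wins.

Let $E_1,E_2$ be the disjoint but inseparable one-counter languages of [3], viewed as tree languages. Let $L_1$ contain the trees with left subtree in $L$ and right subtree in $E_1$. Let $L_2$ contain the trees with right subtree in $E_2$. These languages are disjoint. They need no additional counters, since the two subtrees can use the same ones.

If $L$ is empty, they are separable. If $t\in L$ and $K$ were a separator, then $\{t'\mid a(t,t')\in K\}$ would be a regular language separating $E_1$ from $E_2$. Thus $L_1$ and $L_2$ are separable exactly when Eve loses. ∎
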